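# Optimal inequalities for the von Neumann entropy under measurement, feedback and dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the mean von Neumann entropy of a continuously monitored open quantum system, for every feedback law and every finite dimension. The bounds involve only the detection efficiency and three constants: (i) the spectral width of the measured observable, (ii) the non-normality of the jump operators, and (iii) the least rate at which the noise depletes a pure state. The first result is a differential inequality that is closed in the entropy. Each of its three terms is optimal, and the extremal systems are a qubit and a damped oscillator. For perfect detection and unital noise, it integrates to a curve that is attained at all times. The second result is the exact infimum of the long-time average entropy, for every efficiency and noise strength. This floor is given by quadratures and is approached by a qubit. For weak unital noise, any detector loss raises it by a logarithmic factor.

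## I. Introduction

A controller can use the information from a measurement to remove entropy from a system. Information thermodynamics quantifies this exchange [1], and continuous monitoring with feedback is the usual way to realize it in quantum devices [2]. The controller competes with an environment that it cannot observe.

For a measured observable $M$ and a jump operator $L$, Kobayashi [3] obtained

$$
\frac{d\,\mathbb E[S]}{dt}\ge \mathbb E\Big[\langle[L^\dagger,L]\rangle-3\,\mathrm{Var}[M]-\mathrm{Var}^{\rm gen}[M]\Big],\tag{1}
$$

where $\mathrm{Var}^{\rm gen}[M]=\mathrm{Tr}[\rho^{-1}M\rho^2M]-\langle M\rangle^2$. The commutator term goes back to Refs. [4,5]. Gough and Amini [6] computed the entropy rate exactly, and their sharp bound for perfect detection replaces the last two terms by $-2\,\mathrm{Var}[M]$. These estimates depend on the conditional state, so they cannot be integrated without solving the controlled dynamics. Their worst-case values give only a linear decrease of the entropy, which becomes vacuous after a finite time.

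Integrated bounds are known in the theory of rapid purification. Jacobs' protocol [7] is optimal for an ideal qubit [8], and imperfect qubits have been studied analytically and numerically [9]. In higher dimensions there are locally optimal protocols [10]. Liu *et al.* [11] recently proved dimension-independent bounds on moments of the impurity $1-\mathrm{Tr}\rho^2$, with detector loss but no further dissipation. A fundamental limit on the entropy under both feedback and decoherence was posed as a problem in Ref. [12].

This leaves two questions. (i) How fast can the entropy fall, given only its present value? (ii) How low can it be held against noise?

Theorem 1 answers the first question with a closed inequality whose three terms are each optimal. Theorem 2 answers the second exactly. Both hold in every finite dimension and for every causal controller.

## II. Theoretical framework

### A. Continuous measurement and feedback

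The conditional state of a $d$-level system obeys

$$
d\rho_t=-i[H_t,\rho_t]dt+\sum_k\mathcal D[L_{k,t}]\rho_t\,dt+\mathcal D[M_t]\rho_t\,dt+\sqrt\eta\,\mathcal H[M_t]\rho_t\,dW_t .\tag{2}
$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\mathcal H[M]\rho=\{\tilde M,\rho\}$, with $M=M^\dagger$ and $\tilde M=M-\langle M\rangle$. The process $W$ is a Wiener process, and $0<\eta\le1$ is the detection efficiency.

All operators may depend on the past in any progressively measurable way, and $\rho_0$ may be random. We take $H_t$ locally integrable, and the finitely many $L_{k,t}$ uniformly bounded. We assume that, at all times,

$$
\lambda_{\max}(M)-\lambda_{\min}(M)\le\Delta,\tag{3a}
$$

$$
\sum_k[L_k,L_k^\dagger]\le\kappa I,\tag{3b}
$$

$$
\sum_k\Big(\|L_k\psi\|^2-|\langle\psi|L_k|\psi\rangle|^2\Big)\ge\gamma\quad\text{for all unit vectors }\psi,\tag{3c}
$$

with constants $\Delta,\kappa,\gamma\ge0$. Unital noise has $\kappa=0$. Fixed jump operators allow $\gamma>0$ exactly when they have no common eigenvector, as for a qubit in a thermal bath. The model of Ref. [3] is the case of $\eta=1$, a fixed $M$ and one fixed $L$.

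Conditions (3) are unitarily invariant. They therefore cover arbitrarily fast unitary feedback, which rotates $M$ and the $L_k$ in the frame moving with the control. In that frame $H=0$, which we assume from now on. Adding a scalar to $M$ does not change (2), so we also take $\|M\|\le\Delta/2$. Throughout, "optimal" refers to the class of all processes satisfying (2) and (3).

### B. Entropy and its dynamics

Let $S(\rho)=-\mathrm{Tr}[\rho\ln\rho]$ and $\bar S(t)=\mathbb E[S(\rho_t)]$. Differential inequalities for $\bar S$ are meant in integrated form.

It suffices to treat states of full rank. Indeed, Itô's formula gives (compare Ref. [11])

$$
d\ln\det\rho=\Big\{\sum_k\mathrm{Tr}[\rho^{-1}\mathcal D[L_k]\rho]+(1-\eta)\mathrm{Tr}[\rho^{-1}\tilde M\rho\tilde M]-(1+\eta)\mathrm{Tr}\tilde M^2\Big\}dt+2\sqrt\eta\,\mathrm{Tr}\tilde M\,dW .
$$

The drift is bounded below and the noise coefficient is bounded, so full rank is preserved. A singular starting state can be replaced by $(1-\epsilon)\rho+\epsilon I/d$ and evolved with the same processes $M_t$, $L_{k,t}$, $W_t$. The coefficients of (2) are Lipschitz, so the solutions converge in mean square as $\epsilon\to0$. Our inequalities pass to the limit by continuity of $S$ and Fatou's lemma.

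Write $p_1\ge\dots\ge p_d>0$ for the eigenvalues of $\rho$, and take matrix elements in its eigenbasis. The Hessian of $S$ is $X\mapsto-\sum_{ij}\ell_{ij}|X_{ij}|^2$, where $\ell_{ij}=\ln(p_i/p_j)/(p_i-p_j)$, read as $1/p_i$ when $p_i=p_j$. We also have

$$
-\mathrm{Tr}[\ln\rho\,\mathcal D[M]\rho]=\tfrac12\sum_{ij}|M_{ij}|^2(p_i-p_j)^2\ell_{ij},\qquad(\mathcal H[M]\rho)_{ij}=(p_i+p_j)\tilde M_{ij}.
$$

Itô's formula then gives the exact balance (see Ref. [6])

$$
dS=(\Sigma-J)\,dt-2\sqrt\eta\,\mathrm{Tr}[\tilde M\rho\ln\rho]\,dW,\tag{4}
$$

where $\Sigma=-\sum_k\mathrm{Tr}[\ln\rho\,\mathcal D[L_k]\rho]$ and

$$
\begin{aligned}
J&=\tfrac12\sum_{ij}|\tilde M_{ij}|^2\big[\eta(p_i+p_j)^2-(p_i-p_j)^2\big]\ell_{ij}\\
&=2\eta\,\mathrm{Var}[M]-\sum_{i\ne j}|M_{ij}|^2(p_i+p_j)\,\theta\Big(\frac{p_i-p_j}{p_i+p_j}\Big).
\end{aligned}\tag{5}
$$

The function

$$
\theta(z)=\eta-(\eta-z^2)\frac{\operatorname{artanh}z}{z}=\sum_{n\ge1}\Big(\frac1{2n-1}-\frac{\eta}{2n+1}\Big)z^{2n}
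$$

has positive coefficients. Hence $\theta\ge0$, and both $\theta(z)$ and $\theta(z)/z$ increase on $(0,1)$.

We compare with two reference systems. A qubit of Bloch radius $r$ and a thermal oscillator of occupation $N$ have entropies

$$
h(r)=-\sum_\pm\frac{1\pm r}2\ln\frac{1\pm r}2,\qquad g(N)=(N+1)\ln(N+1)-N\ln N .
$$

For $s\ge0$ put $R=R(s)=h^{-1}(\min\{s,\ln2\})$ and $N=g^{-1}(s)$, and define

$$
\begin{aligned}
f_{\rm mix}(s)&=2R\operatorname{artanh}R,\qquad f_{\rm cool}(s)=N\ln(1+1/N),\\
f_\eta(s)&=\frac12\max\Big\{\eta(1-R^2),\ (\eta-R^2)\frac{\operatorname{artanh}R}{R}\Big\}.
\end{aligned}\tag{6}
$$

Endpoint values are limits, and $\gamma f_{\rm mix}\equiv0$ if $\gamma=0$.

Set $x=1-p_1$ and $r=2p_1-1$. Since $S\ge-\ln p_1$ and $S\ge h(|r|)$,

$$
S<\ln2\quad\Longrightarrow\quad r\ge R(S)>0.\tag{7}
$$

## III. Main results

### A. The dissipation term

We estimate the flow of probability into the $n$ largest eigenvalues, in the spirit of the majorization method of Ref. [13]. Let $\Gamma_{ij}=\sum_k|(L_k)_{ij}|^2$. This flow is

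$$
F_n=\sum_{i\le n}\sum_k(\mathcal D[L_k]\rho)_{ii}=\sum_{i\le n<j}(\Gamma_{ij}p_j-\Gamma_{ji}p_i).
$$

Put $O_n=\sum_{i\le n<j}\Gamma_{ji}$. Summing the first $n$ diagonal elements of (3b) gives $\sum_{i\le n<j}\Gamma_{ij}\le O_n+\kappa n$. Condition (3c), applied to the leading eigenvector, gives $O_1\ge\gamma$. Because the eigenvalues are ordered,

$$
F_n\le\kappa n\,p_{n+1}-O_n(p_n-p_{n+1}).\tag{8}
$$

Summation by parts now yields

$$
\Sigma=-\sum_{n<d}F_n\ln\frac{p_n}{p_{n+1}}\ge\gamma(p_1-p_2)\ln\frac{p_1}{p_2}-\kappa\sum_{n<d}n\,p_{n+1}\ln\frac{p_n}{p_{n+1}}.\tag{9}
$$

The last sum is the rate at which a damped oscillator with populations $p_1,p_2,\dots$ loses entropy. It is controlled by the isoperimetric inequality of De Palma, Trevisan and Giovannetti [14, Theorem 2]. For diagonal states, that theorem says that every probability vector $q_0\ge\dots\ge q_m>0$ of Shannon entropy $s$ satisfies

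$$
\sum_{n=1}^m n\,q_n\ln\frac{q_{n-1}}{q_n}\le f_{\rm cool}(s).
$$

If $S<\ln2$, then $p_2\le x$ and (7) show that the first term in (9) is at least $2\gamma r\operatorname{artanh}r\ge\gamma f_{\rm mix}(S)$. If $S\ge\ln 2$, then $f_{\rm mix}(S)=0$. In both cases,

$$
\Sigma\ge\gamma f_{\rm mix}(S)-\kappa f_{\rm cool}(S).\tag{10}
$$

### B. The measurement term

The following matrix estimates reduce every dimension to $d=2$.

**Lemma.** *Let $\|M\|\le1$ and $r>0$. Put $m=M_{11}$,*

$$
y=\sum_{j\ge2}|M_{1j}|^2p_j,\qquad B=\sum_{j\ge2}|M_{1j}|^2(p_1-p_j).
$$

*Then*

$$
\mathrm{Var}[M]\le1-r^2+rB,\tag{11}
$$

$$
(m-\langle M\rangle)^2\le4x(x-y).\tag{12}
$$

*Proof.* Let $A=\sum_{j\ge2}|M_{1j}|^2$. Then $A\le1-m^2$, so $y\le x(1-m^2)$. Positivity of $I+M$ gives $(1+m)(1+M_{jj})\ge|M_{1j}|^2$. For $m>-1$ it follows that

$$
\langle M\rangle\ge\mu:=p_1(1+m)+\frac y{1+m}-1,\qquad\mu\le rm.\tag{13}
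$$

Both claims are invariant under $M\to-M$.

For (11), choose the sign so that $m\ge0$. We have $B=p_1A-y$ and

$$
1-\langle M^2\rangle\ge p_1(1-m^2-A)\ge rp_1(1-m^2-A).
$$

With $\mu_+=\max\{\mu,0\}$, this gives

$$
1-\mathrm{Var}[M]+rB\ge r\big[p_1(1-m^2)-y\big]+\mu_+^2=r(1+m)(r-\mu)+\mu_+^2 .
$$

For $\mu\le0$ the right side is at least $r^2$. For $\mu>0$ it equals $r^2+(r-\mu)(rm-\mu)$, which is at least $r^2$ by (13).

For (12), the case $m=\langle M\rangle$ follows from $y\le x$. Otherwise choose the sign so that $m>\langle M\rangle$. By (13),

$$
(m-\langle M\rangle)^2\le\Big[x(1+m)-\frac y{1+m}\Big]^2=\Big[x(1+m)+\frac y{1+m}\Big]^2-4xy .
$$

The last bracket is at most $2x$, since $y\le x(1-m^2)$. ∎

The quantity $J$ is quadratic in $M$, so we may take $\Delta=2$. Suppose that $S<\ln2$. In (5), discard the pairs that do not contain the index 1. The remaining pairs satisfy $(p_1-p_j)/(p_1+p_j)\ge r$. The monotonicity of $\theta(z)/z$, together with (11) and $\mathrm{Var}[M]\le1$, gives

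$$
J\le2\eta\min\{1,\ 1-r^2+rB\}-2B\,\frac{\theta(r)}r .
$$

The right side is affine for $0\le B\le r$ and decreasing for $B\ge r$. Its maximum is therefore

$$
2\max\{\eta(1-r^2),\ \eta-\theta(r)\}.
$$

Both entries decrease with $r$, so (7) lets us replace $r$ by $R(S)$. If $S\ge\ln2$, we use $J\le2\eta\mathrm{Var}[M]\le2\eta$ instead. Restoring $\Delta$, we obtain for every state

$$
J\le\Delta^2f_\eta(S).\tag{14}
$$

### C. The closed inequality

Averaging (10) and (14) requires convexity. Let $u=2\operatorname{artanh}R$ and $\beta=\ln(1+1/N)$. Both decrease with $s$. For $0<s<\ln2$,

$$
\frac{ds}{du}=-\frac u{2(\cosh u+1)},\qquad f_{\rm mix}=u\tanh\frac u2,\qquad f_1=\frac u{2\sinh u},
$$

while $ds/dN=\beta$ for all $s>0$. Differentiating with respect to $s$ gives

$$
f_{\rm mix}'=-2\Big(1+\frac{\sinh u}u\Big),\qquad f_{\rm cool}'=1-\frac{1-e^{-\beta}}\beta,\qquad f_1'=\frac{u\cosh u-\sinh u}{u(\cosh u-1)} .
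$$

The last expression is the mean of $2n/(2n+1)$ under weights proportional to $u^{2n}/(2n)!$, $n\ge1$. It therefore lies in $(0,1)$ and increases with $u$. For $s\ge\ln2$, both $f_{\rm mix}$ and $f_1$ are constant.

Thus $f_{\rm mix}$ is convex and nonincreasing. The functions $f_{\rm cool}$ and $f_1$ are concave, nondecreasing and at most $s$.

Let $\hat f_\eta$ be the least concave majorant of $f_\eta$. It is nondecreasing, and $\hat f_1=f_1$. By (6), $f_\eta\le\eta f_1$, so $\hat f_\eta\le\eta f_1$.

The noise coefficient in (4) is bounded, so the stochastic integral has mean zero. Jensen's inequality now gives the first result.

**Theorem 1.** *In every finite dimension, every process satisfying (2) and (3) obeys*

$$
\boxed{\ \frac{d\bar S}{dt}\ \ge\ \gamma f_{\rm mix}(\bar S)-\kappa f_{\rm cool}(\bar S)-\Delta^2\hat f_\eta(\bar S).\ }\tag{15}
$$

The three terms describe mixing by the noise, cooling by its non-normal part, and net purification by the measurement.

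**Optimality.** Consider a qubit with Bloch vector $r\mathbf n$ in the $xz$ plane. Let $|1\rangle,|2\rangle$ be its eigenvectors, and let $\mathbf n_\perp$ be $\mathbf n$ rotated by a right angle in that plane. Choose

$$
\begin{gathered}
L_1=\sqrt\gamma\,|2\rangle\langle1|,\qquad L_2=\sqrt{\gamma+\kappa}\,|1\rangle\langle2|,\qquad L_3=\sqrt{\gamma/2}\ \mathbf n\cdot\boldsymbol\sigma,\\
M=\frac\Delta2\big(\sqrt c\,\mathbf n+\sqrt{c'}\,\mathbf n_\perp\big)\cdot\boldsymbol\sigma,\qquad c,c'\ge0,\quad c+c'\le1 .
\end{gathered}\tag{16}
$$

The left side of (3b) is $\kappa\,\mathbf n\cdot\boldsymbol\sigma$. With $z=\langle\psi|\mathbf n\cdot\boldsymbol\sigma|\psi\rangle$, the left side of (3c) is $\gamma+\kappa(1-z)^2/4$. Hence (3) holds. For $\kappa=0$ the dissipator is ordinary depolarizing noise and does not depend on $\mathbf n$.

Equation (2) gives

$$
dr=\Big[\kappa(1-r)-2\gamma r+c'\,\frac{\Delta^2(\eta-r^2)}{2r}\Big]dt+\sqrt{c\eta}\,\Delta(1-r^2)\,dW.\tag{17}
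$$

The polar angle of $\mathbf n$ obeys an equation whose coefficients depend only on $r,c,c'$ and are locally bounded for $r>0$. Any solution of (17) in $(0,1)$ therefore defines a protocol. The choice $c=1$ is a quantum nondemolition (QND) measurement. The choice $c'=1$ is Jacobs' unbiased measurement [7].

For $\kappa=0$, the better of these two choices gives equality in (10) and (14) simultaneously, at any entropy $0<s<\ln2$. For $s\ge\ln2$, equality holds for a maximally mixed qubit together with an idle system. Random initial states then approach the concave majorant $\hat f_\eta$.

Finally, take $\gamma=\Delta=0$ and $L=\sqrt\kappa\,a$, where $a$ is the annihilation operator truncated to $d$ levels. This satisfies (3b). In a truncated thermal state, $\Sigma=-\kappa\beta\langle a^\dagger a\rangle$, which tends to $-\kappa f_{\rm cool}$ as $d\to\infty$.

Consequently, none of the three functions in (15) can be improved at any $s>0$.

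**Corollary 1.** *Under the hypotheses of Theorem 1:*

*(a) $\bar S(t)\ge e^{-(\kappa+\eta\Delta^2)t}\,\bar S(0)$.*

*(b) If $\kappa=0$ and $\Delta>0$, then $\bar S(t)\ge h(r_t)$, where*

$$
r_t^2=r_\infty^2+\big[R(\bar S(0))^2-r_\infty^2\big]e^{-(\eta\Delta^2+4\gamma)t},\qquad r_\infty^2=\frac{\eta\Delta^2}{\eta\Delta^2+4\gamma}.\tag{18}
$$

*For $\eta=1$ and any initial entropy in $(0,\ln2)$, a qubit attains this bound at all times.*

*(c) If $\Delta=0$, then $\bar S(t)\ge g\big(e^{-\kappa t}g^{-1}(\bar S(0))\big)$.*

*Proof.* Suppose that $d\bar S/dt\ge F(\bar S)$ with $F$ nonincreasing, and that $\dot s=F(s)$ with $s(0)\le\bar S(0)$. On any interval where $\bar S<s$, the difference $\bar S-s$ is nondecreasing. Hence $\bar S\ge s$ at all times.

For (a), take $F(s)=-(\kappa+\eta\Delta^2)s$. For (b), take $F=\gamma f_{\rm mix}-\eta\Delta^2f_1$. The substitution $s=h(r)$ turns the equation into

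$$
\frac{d(r^2)}{dt}=\eta\Delta^2(1-r^2)-4\gamma r^2 .
$$

For $\eta=1$ this is (17) with $c'=1$. For (c), take $F=-\kappa f_{\rm cool}$, which gives $\dot N=-\kappa N$. ∎

Part (a) is a third law: no feedback produces a pure state from a mixed one in finite time, and the rate constant does not grow with the dimension. Part (c) extends the oscillator bound of Ref. [14] to every finite-dimensional Lindblad evolution satisfying (3b).

### D. The exact entropy floor

For $\eta<1$ the optimal trajectories fluctuate, and the mean entropy alone no longer determines the long-time limit. We therefore follow the largest eigenvalue, as was done for local optimization in Ref. [10].

Assume $\gamma,\Delta>0$, and define

$$
b_1(r)=\kappa(1-r)-2\gamma r,\qquad b_0(r)=b_1(r)+\frac{\Delta^2(\eta-r^2)_+}{2r},\qquad V(r)=\eta\Delta^2(1-r^2)^2,
$$

$$
\Phi(r)=\exp\int_0^r\frac{2b_1}V,\qquad\pi(r)=\frac{2\Phi(r)}{V(r)} .
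$$

Note that $\Phi'=b_1\pi$. The function $b_0$ decreases strictly from $+\infty$ to $-2\gamma$ on $(0,1]$. Call its zero $r_*$. For $0<r_-<r_*<r_+<1$, introduce the measure

$$
d\nu=\pi(r)\,\mathbf 1_{[r_-,r_+]}\,dr+\sum_\pm\frac{\Phi(r_\pm)}{|b_0(r_\pm)|}\,\delta_{r_\pm},
$$

and set

$$
\boxed{\ S_*=\inf_{r_-,\,r_+}\frac{\int h\,d\nu}{\int d\nu}.\ }\tag{19}
$$

Letting $r_-\uparrow r_*$ shows that $S_*\le h(r_*)$. We now show in three steps that $S_*$ is the floor.

**Step 1: the largest eigenvalue.** While $r>0$, the eigenvalue $p_1$ is simple. Take $\Delta=2$. Second-order perturbation theory and Itô's formula give

$$
dp_1=\Big[F_1+\sum_{j\ge2}|M_{1j}|^2k(p_j)\Big]dt+2\sqrt\eta\,p_1(m-\langle M\rangle)\,dW,
$$

$$
k(p)=\frac{4\eta p_1p}{p_1-p}-(1-\eta)(p_1-p).
$$

The function $k$ is convex on $[0,x]$, with $k(0)\le0$ and $k(x)=(\eta-r^2)/r$. The sum over $j$ is therefore at most $(y/x)(\eta-r^2)_+/r$.

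Define $c=(m-\langle M\rangle)^2/(4x^2)$. By (12), $0\le c\le1-y/x$. By (8), $F_1\le\kappa x-\gamma r$. Restoring $\Delta$, we conclude that

$$
dr=b\,dt+\xi\,dW,\qquad\xi^2=cV(r),\qquad b\le c\,b_1(r)+(1-c)\,b_0(r).\tag{20}
$$

The qubit (17) gives equality in (20) if $c'=1-c$ for $r^2<\eta$ and $c'=0$ otherwise.

**Step 2: a test function.** Fix $0<\lambda<S_*$. Put

$$
G(r)=\int_0^r(h-\lambda)\pi,\qquad Q(r)=\frac{\Phi(r)\,[h(r)-\lambda]}{b_0(r)}-G(r)\quad(r\ne r_*).
$$

By (19),

$$
Q(r_-)-Q(r_+)=\int(h-\lambda)\,d\nu\ge(S_*-\lambda)\int_{r_-}^{r_*}\pi .
$$

Thus $C=\sup_{r_+}Q(r_+)$ is finite, and $C\le Q(r_-)$ for every $r_-$. Since $Q(r_-)\to0$ as $r_-\to0$, the same inequality gives $C<0$.

The function $w=(G+C)/\Phi$ satisfies

$$
b_1w+\tfrac12Vw'\le h-\lambda,\qquad b_0w\le h-\lambda.\tag{21}
$$

The first relation is an equality, because $(\Phi w)'=(h-\lambda)\pi$. The second follows from $C\le Q$ where $b_0>0$, from $C\ge Q$ where $b_0<0$, and from $\lambda<h(r_*)$ at $r_*$.

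We next truncate $w$. Choose $r_1<1$ such that $b_0\le-\gamma$ on $[r_1,1]$, and choose

$$
K>\max\Big\{\lambda/\gamma,\ \max_{[0,r_1]}w\Big\}.
$$

Set $\tilde w=\min\{w_+,K\}$. It is locally Lipschitz on $[0,1)$, with derivative $w'\mathbf 1_{\{0<w<K\}}$. It still satisfies (21), for the following reasons.

- Where $w\le0$, we need $h\ge\lambda$. For $r\le r_*$ this follows from $h(r)\ge h(r_*)$. For $r>r_*$ it follows from $h-\lambda\ge b_0w\ge0$.
- Where $w\ge K$, we have $b_1K\le b_0K\le-\gamma K\le-\lambda$.

Let $U(r)=\int_0^r\tilde w$, extended by zero to $r<0$. Then $0\le U\le K$. Since $C<0$, the function $U$ vanishes near $r=0$, so degeneracies of $p_1$ play no role. Itô's formula applies to $U(r_t)$ in its version for functions with an absolutely continuous derivative [15].

By (20), (21) and $\tilde w\ge0$, the drift of $U(r_t)$ for $r>0$ is at most

$$
c\big(b_1\tilde w+\tfrac12V\tilde w'\big)+(1-c)\,b_0\tilde w\le h(r)-\lambda\le S(\rho)-\lambda .
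$$

For $r\le0$ the drift is zero and $S\ge\ln2>\lambda$, so the same bound holds. The noise coefficient is bounded. Taking expectations gives

$$
-K\le\int_0^T(\bar S-\lambda)\,dt .
$$

**Step 3: attainability.** Use the qubit protocol from the end of Step 1, with $c=1$ on $[r_-,r_+]$ and $c=\epsilon$ elsewhere. Its radius is a diffusion with drift $b_c=cb_1+(1-c)b_0$ and squared noise coefficient $cV$. For small $\epsilon$, the drift is positive below $r_-$, negative above $r_+$, and bounded away from zero in both regions. Put

$$
\Phi_c(r)=\Phi(r_-)\exp\int_{r_-}^r\frac{2b_c}{cV}.
$$

This function behaves as $r^{(1-\epsilon)/\epsilon}$ at $0$, and it vanishes faster than any power of $1-r$ at $1$. For $\epsilon<1/2$, the scale density $1/\Phi_c$ is therefore nonintegrable at both ends. The diffusion stays in $(0,1)$ and has a stationary density proportional to $2\Phi_c/(cV)$ [15].

This density equals $\pi$ on $[r_-,r_+]$ and $\Phi_c'/b_c$ outside. As $\epsilon\to0$, $\Phi_c$ tends to zero at each outside point. The two outer parts thus converge to atoms of mass $\Phi(r_\pm)/|b_0(r_\pm)|$, and the stationary law converges to the normalized $\nu$.

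The two jumps of $c$ can be rounded off with an arbitrarily small change of this law. The radial equation then has locally Lipschitz coefficients and a strong solution. We have proved the second result.

**Theorem 2.** *Let $\gamma,\Delta>0$, $\kappa\ge0$ and $0<\eta\le1$. For each $\lambda<S_*$ there is a constant $K=K(\lambda,\gamma,\kappa,\eta,\Delta)$ such that*

$$
\frac1T\int_0^T\bar S(t)\,dt\ge\lambda-\frac KT\tag{22}
$$

*for every finite dimension, initial state, feedback law and $T>0$. Conversely, there are qubit protocols whose stationary mean entropy is arbitrarily close to $S_*$.*

The near-optimal protocols measure in the QND direction inside an interval of radii. Outside it, they mainly use the unbiased direction or switch the probe off. Switching between the two directions was found earlier for other qubit objectives [9].

We now evaluate the floor for unital noise.

**Corollary 2.** *Let $\kappa=0$. For $\eta=1$, the floor is $S_*=h\big(\Delta/\sqrt{\Delta^2+4\gamma}\big)$. As $\gamma\to0$ at fixed $\Delta$ and $\eta$,*

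$$
S_*\sim\frac\gamma{\Delta^2}\ln\frac{\Delta^2}\gamma\quad(\eta=1),\qquad\qquad S_*\sim\frac\gamma{4\eta\Delta^2}\ln^2\frac{\Delta^2}\gamma\quad(\eta<1).\tag{23}
$$

*Proof.* For $\eta=1$ we have $r_*=r_\infty$. Corollary 1(b) and Step 3 give $S_*\ge h(r_*)$, and the reverse inequality was noted above.

For $\eta<1$, substitute $z=r^2/(1-r^2)$. Then

$$
\pi\,dr=\frac{e^{-2\gamma z/(\eta\Delta^2)}}{\eta\Delta^2\,r}\,dz,\qquad h\sim\frac{\ln z}{4z}\quad(z\to\infty).
$$

For any fixed $r_0\in(0,1)$, it follows that

$$
\int_{r_0}^1\pi\sim\frac1{2\gamma},\qquad\int_{r_0}^1h\pi\sim\frac{\ln^2(\Delta^2/\gamma)}{8\eta\Delta^2}.
$$

Take $r_-=\sqrt\eta/2$ and let $r_+\to1$. The upper atom disappears, and the lower one stays bounded as $\gamma\to0$. This gives the upper estimate in (23).

For the lower estimate, take pairs $(r_-,r_+)$ whose ratio in (19) is asymptotic to $S_*$. The ratio is at least $h(r_+)$, so $r_+\to1$. Also $r_-<\sqrt\eta$, and deleting the mass below $\sqrt\eta$ lowers the mean of $h$. The upper atom has mass

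$$
\frac{\Phi(r_+)}{2\gamma r_+}=\frac1{r_+}\int_{r_+}^1r\pi\,dr,
$$

which lies between $\int_{r_+}^1\pi$ and $r_+^{-1}\int_{r_+}^1\pi$. The ratio is therefore at least

$$
r_+\int_{\sqrt\eta}^1h\pi\ \Big/\int_{\sqrt\eta}^1\pi ,
$$

which has the stated asymptotics. ∎

A similar logarithm appears in the error of classical filters for slowly switching Markov chains [16]. Equation (23) shows that no quantum feedback removes it from the entropy once part of the record is lost.

### E. Relation to earlier inequalities

The terms $\Sigma$ and $J$ were bounded separately. We can therefore combine our estimates with the known bound $\Sigma\ge\sum_k\langle[L_k^\dagger,L_k]\rangle$ [4,5] and with $J\le2\eta\mathrm{Var}[M]$ from (5):

$$
\frac{d\bar S}{dt}\ge\max\Big\{\mathbb E\sum_k\langle[L_k^\dagger,L_k]\rangle,\ \gamma f_{\rm mix}(\bar S)-\kappa f_{\rm cool}(\bar S)\Big\}-\min\Big\{2\eta\,\mathbb E\,\mathrm{Var}[M],\ \Delta^2\hat f_\eta(\bar S)\Big\}.\tag{24}
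$$

Since $p_i^2/p_j+p_j^2/p_i\ge p_i+p_j$, we have $\mathrm{Var}^{\rm gen}[M]\ge\mathrm{Var}[M]$. Thus (24) implies both (1) and its refinement by Ref. [6].

In terms of the constants (3), the earlier estimates give only $d\bar S/dt\ge-\kappa-\eta\Delta^2/2$. Theorem 1 improves this because $f_{\rm cool}<1$, $\hat f_\eta\le\eta/2$ and $f_{\rm mix}\ge0$. Moreover, its two negative terms vanish as $\bar S\to0$, which is what allows it to be integrated over all times.

For $\eta=1$, $J$ is the rate of the information gain that enters the Sagawa–Ueda inequality [1]. Equation (14) caps this rate at $\Delta^2f_1(S)\le\Delta^2S$. For a noiseless qubit, Corollary 1(b) recovers the optimality of Jacobs' protocol [8]. It further shows that no larger system with the same initial entropy does better.

The bounds of Ref. [11] concern impurity moments without the operators $L_k$, and they give no stationary floor. In that setting with $\eta<1$, their long-time exponent $\eta\Delta^2/2$ is sharper than the one in Corollary 1(a).

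## IV. Conclusion

We have obtained two dimension-independent limits on the entropy of a monitored open system. The first, Eq. (15), bounds the rate of change of the mean entropy by three optimal functions of the entropy itself. For perfect detection and unital noise, it gives the exact finite-time optimum from any initial entropy below $\ln 2$. The second, Eq. (19), is the exact long-time floor for every efficiency and noise strength. It shows that additional levels never lower the floor below that of a qubit.

Optimality here is over the class (3), in which the controller may orient the probe and the bath relative to the state. Particular fixed operators, or a bounded Hamiltonian, may have a higher floor. We have not determined the exact finite-time optimum for $\eta<1$, or when non-unital noise acts together with the measurement.
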